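\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\NAX}{\overline{\mathrm{NA}}(X)}

\title[Mori fibre spaces via local projectivity]{Mori fibre spaces for K\"ahler threefolds via local projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J27, 14E30, 14J30, 32J17}
\keywords{MMP, K\"ahler threefolds, Mori fibre spaces, locally projective morphisms}

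\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler threefold whose MRC-fibration maps onto a surface.
We give a short proof of the theorem of H\"oring and Peternell that an MMP leads from $X$ to a Mori fibre space.
If $X$ is not projective, it carries a locally projective morphism that contracts all its curves.
The extremal contractions then come from the classical base-point free theorem by gluing.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the minimal model program (MMP) for uniruled compact K\"ahler threefolds.
Such a threefold can fail to be projective only if its MRC-fibration maps onto a surface.
This case was settled by H\"oring and Peternell \cite[Thm.1.1]{HP15}:

\begin{theorem} \label{thmMFS}
Let $X$ be a normal compact K\"ahler threefold which is $\Q$-factorial and terminal, and whose
MRC-fibration $X \dashrightarrow Z$ has a two-dimensional base.

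Then there is a finite sequence $X \dashrightarrow X'$ of divisorial contractions and flips of extremal rays,
and a fibration $\varphi: X' \to S$, such that $-K_{X'}$ is $\varphi$-ample, $\rho(X'/S)=1$, and $S$ is a
normal compact K\"ahler surface which is $\Q$-factorial and klt.
\end{theorem}

The MMP has to start from $X$ itself and stay in the K\"ahler category. Since $X \dashrightarrow Z$ is only
meromorphic, one cannot simply work over $Z$. The proof in \cite{HP15} first runs an MMP for an adjoint class
$K_X+\omega$. It uses P\u aun's positivity theorem for relative adjoint classes, the divisorial Zariski decomposition,
the nef reduction, and the results of \cite{HP16} on deforming and contracting curves.
Das and Hacon extended this approach to pairs \cite{DH20} and gave a new construction of the bimeromorphic
contractions \cite{DH23}. Hacon and Xie \cite{HX26} have recently obtained Mori fibre spaces in every dimension, by an
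induction that involves a canonical bundle formula, the theory of null loci, and the extension of contractions from
formal neighbourhoods.

We give a proof of Theorem \ref{thmMFS} that needs none of these tools. The idea is to leave $X$ unchanged and to
replace $Z$ by a quotient $B$ in which all the curves of $Z$ are contracted. This is possible whenever $Z$ is not
projective, and the map $X \to B$ is then automatically holomorphic. It need not be projective, but it has the
following property.

\begin{definition} \label{defadmissible}
A fibration $f: X \to B$ between normal compact K\"ahler spaces is admissible if the restriction map
$$
H^2(X, \sO_X) \to (R^2 f_* \sO_X)_b
$$
is zero for every $b \in B$.
\end{definition}

For such a fibration a K\"ahler class on $X$ is, locally over $B$, an ample $\R$-line bundle. So the classical
base-point free theorem applies locally, and we obtain in any dimension:

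\begin{theorem} \label{thmcontraction}
Let $X$ be a normal compact K\"ahler space with terminal singularities, and let $f: X \to B$ be an admissible
fibration that contracts a $K_X$-negative curve.

Then $\NAX$ has a $K_X$-negative extremal ray $R$, spanned by a curve, whose contraction $\varphi: X \to Y$ exists. Moreover:
\begin{enumerate}[\rm (a)]
\item every line bundle $L$ with $L \cdot R=0$ has a positive power that is a pull-back from $Y$;
\item $\varphi^* N^1(Y) = R^\perp$, so $\rho(X/Y)=1$.
\end{enumerate}
\end{theorem}

The geometry of uniruled threefolds enters in the second step:

\begin{theorem} \label{thmfibration}
A threefold $X$ as in Theorem \ref{thmMFS} has an admissible fibration that contracts a $K_X$-negative curve.
\end{theorem}

Theorem \ref{thmMFS} follows by applying these two statements repeatedly. The deep ingredients are the cone and
base-point free theorems for \emph{projective} morphisms and the existence and termination of terminal threefold flips.
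They are recalled in Section \ref{secnotation}, and \cite{HP15} relies on them as well.

Several of the techniques are borrowed. The study of uniruled K\"ahler threefolds according to algebraic dimension
appears in the work of Campana and Peternell \cite{CP97, CP00}. Lemma \ref{lemlocal} is a variant of Nakayama's
observation that a K\"ahler morphism with $R^2 f_* \sO_X=0$ is locally projective \cite[Prop.3.3.1]{Nak02}, see also
\cite{CH24}. Das and Hacon \cite{DH23} construct flips by replacing a $(1,1)$-class by a divisor locally on the base
and gluing. Scaling by a general polarisation, and gluing the resulting steps, goes back to Koll\'ar \cite{Kol21} and
Villalobos-Paz \cite{VP21}, see also \cite{LM22}. Our contribution is the observation that, thanks to
Theorem \ref{thmfibration}, such local arguments yield the whole of Theorem \ref{thmMFS}.

\section{Notation} \label{secnotation}

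A fibration $f: X \to B$ is a proper surjective morphism with connected fibres between normal complex spaces; thus
$f_* \sO_X=\sO_B$. We write $X_b=f^{-1}(b)$ and $X_U=f^{-1}(U)$. Curves are compact and irreducible.
As in \cite{HP15}, a normal compact space is $\Q$-factorial if every Weil divisor is $\Q$-Cartier and some reflexive
power of the canonical sheaf is invertible. The MRC-fibration of $X$ is that of a desingularisation.

Let $X$ be a normal complex space, and let $\sH_X$ be the sheaf of real parts of holomorphic functions. We set
$N^1(X):=H^1(X, \sH_X)$. A class in $N^1(X)$ is represented by a form with local potentials, that is, by local smooth
functions whose differences lie in $\sH_X$. It is \emph{K\"ahler} if the potentials can be chosen to be restrictions of
smooth strictly plurisubharmonic functions under local embeddings into some $\C^N$. On relatively compact subsets this
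condition is stable under small perturbations of the class.

The map $-\frac{1}{2\pi} \log |\cdot| : \sO_X^* \to \sH_X$ sends the exponential sequence to the exact sequence
$0 \to \R \to \sO_X \xrightarrow{\rm Im} \sH_X \to 0$. This gives a commutative diagram with exact rows
\begin{equation} \label{diagram}
\begin{array}{ccccccc}
H^1(X, \sO_X) & \longrightarrow & \operatorname{Pic}(X) & \longrightarrow & H^2(X, \Z) & \longrightarrow & H^2(X, \sO_X) \\[2pt]
\| & & \downarrow {\scriptstyle c_1} & & \downarrow & & \\[2pt]
H^1(X, \sO_X) & \longrightarrow & N^1(X) & \longrightarrow & H^2(X, \R). & &
\end{array}
\end{equation}
We often write $L$ for $c_1(L)$. Given a fibration $f: X \to B$, a line bundle is $f$-ample over some neighbourhood of
$b$ if and only if its class is K\"ahler on some neighbourhood of $X_b$. One direction is Grauert's embedding theorem
\cite{Gra62} together with the openness of ampleness; for the other, embed $X_U$ into $U \times \PP^N$.

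If $X$ is compact K\"ahler, then $N^1(X)$ has finite dimension and we denote its dual by $N_1(X)$. The closed cone
$\NAX \subset N_1(X)$ is generated by the positive closed currents of bidimension $(1,1)$, cf. \cite[Sect.3]{HP16}.
We use only that it contains the classes of curves and that K\"ahler classes are non-negative on it.

\begin{definition}
Let $R \subset \NAX$ be a $K_X$-negative extremal ray. The contraction of $R$ is a fibration $\varphi: X \to Y$ onto a
normal compact K\"ahler space such that $-K_X$ is $\varphi$-ample and the contracted curves are exactly those with class in $R$.
\end{definition}

We now state the results from Mori theory that we need. For a projective fibration $f: X \to U$ and $b \in U$, consider
the real $1$-cycles on $X_b$ modulo numerical equivalence with respect to line bundles defined near $X_b$.
They form a finite-dimensional space, and $\NE_b$ denotes the closed cone generated by the curves in $X_b$.
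A class is \emph{nef on $X_b$} if it is non-negative on these curves.

\begin{theorem} \label{thmnakayama} {\rm (\cite[Sect.4]{Nak87}, see also \cite{Fno22})}
Let $f: X \to U$ be a projective fibration of complex spaces, with $X$ terminal, and let $b \in U$.
\begin{enumerate}[\rm (a)]
\item For every $f$-ample $\Q$-line bundle $A$ there are finitely many curves $C_j \subset X_b$ such that
$\NE_b = (\NE_b)_{K_X+A \geq 0} + \sum_j \R^+ [C_j]$.
\item If a $\Q$-line bundle $M$ is nef on $X_b$ and $M-K_X$ is $f$-ample, then a positive multiple of $M$ is
globally generated on a neighbourhood of $X_b$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thmflips}
Let $\varphi: X \to Y$ be a bimeromorphic morphism of normal compact threefolds that contracts no divisor and is not an
isomorphism. Suppose that $X$ is terminal and $-K_X$ is $\varphi$-ample.
\begin{enumerate}[\rm (a)]
\item {\rm (\cite[Thm.0.4.1]{Mor88})} The flip exists: there is a normal threefold $X^+$ and a bimeromorphic morphism
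$\varphi^+: X^+ \to Y$ contracting no divisor, such that $K_{X^+}$ is $\Q$-Cartier and $\varphi^+$-ample.
\item {\rm (\cite{Sho85}, \cite[Lemma 3.38, Thm.6.17]{KM98})} The threefold $X^+$ is terminal, and there is no infinite
sequence of such flips.
\end{enumerate}
\end{theorem}

Part (b) is a computation of discrepancies that does not use algebraicity: the number of exceptional divisors with
discrepancy less than one is finite and drops under each flip.

\section{Contractions over an admissible base}

\subsection{Remarks on $(1,1)$-classes}

The first two lemmas are standard, cf. \cite[Sect.3]{HP16} and \cite[Lemma 4.4]{Fuj78}.
We include proofs of the versions we need.

\begin{lemma} \label{lemdescent}
Let $\varphi: X \to Y$ be a fibration. Then $\varphi^*: N^1(Y) \to N^1(X)$ is injective, and its image consists of the
classes that vanish on a neighbourhood of each fibre.
\end{lemma}

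\begin{proof}
By the Leray spectral sequence it suffices to show that $\varphi_* \sH_X=\sH_Y$. Let $u$ be a section of $\sH_X$ near a
fibre $X_y$. By the maximum principle $u$ is constant on $X_y$, say zero. At each $x \in X_y$ there is a unique
holomorphic germ $g_x$ with $\operatorname{Re} g_x=u$ and $g_x(x)=0$. By the open mapping theorem $g_x$ vanishes on
$X_y$ near $x$. Hence these germs glue to an element of $(\varphi_* \sO_X)_y=\sO_{Y,y}$ with real part $u$.
\end{proof}

\begin{lemma} \label{lempatch}
Let $g: Y \to B$ be a fibration between compact spaces and $\eta$ a K\"ahler class on $B$. Let $\beta \in N^1(Y)$ be
K\"ahler on $Y_{U_j}$ for every member of an open cover $(U_j)$ of $B$. Then $\beta+m g^* \eta$ is K\"ahler for $m \gg 0$.
\end{lemma}

\begin{proof}
Let $\theta$ represent $\beta$, and choose smooth functions $u_j$ on $Y_{U_j}$ such that $\theta+dd^c u_j$ is a K\"ahler
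form. Let $(\rho_j)$ be a finite partition of unity on $B$ subordinate to the cover. Near a point $y \in Y$ the
representative $\theta+dd^c \sum (\rho_j \circ g) u_j$ of $\beta$ has a potential $\psi=\sum (\rho_j \circ g) \psi_j$,
where the $\psi_j$ are strictly plurisubharmonic.

Choose local embeddings $B \subset \C^l$ and $Y \subset \C^k \times \C^l$ such that $g$ is the projection. Extend the
$\psi_j$ and a potential $\chi$ of $\eta$ to strictly plurisubharmonic germs on $\C^k \times \C^l$ and $\C^l$
respectively, and extend the $\rho_j$ smoothly to $\C^l$. The Levi form of $\psi$ at $y$ is positive definite on
$\C^k \times 0$. This subspace is the kernel of the semipositive Levi form of $\chi \circ g$. So $\psi+m \chi \circ g$ is
strictly plurisubharmonic on a fixed neighbourhood of $y$ for all large $m$. We conclude by compactness.
\end{proof}

For the rest of this section we make the following

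\begin{assumption} \label{assumption}
The space $X$ is normal, compact, K\"ahler and terminal, and $f: X \to B$ is an admissible fibration.
\end{assumption}

\begin{lemma} \label{lemlocal}
Under Assumption \ref{assumption}, let $\gamma \in N^1(X)$ and $b \in B$. Then there are a neighbourhood $U$ of $b$,
line bundles $L_1, \ldots, L_n$ on $X_U$, and real numbers $r_1, \ldots, r_n$, linearly independent over $\Q$, such that
$$
\gamma|_{X_U} = \sum r_i \, c_1(L_i) \quad \mbox{in } N^1(X_U).
$$
\end{lemma}

\begin{proof}
Write the image of $\gamma$ in $H^2(X, \R)$ as a finite sum $\sum r_i \lambda_i$ with $\lambda_i \in H^2(X, \Z)$.
Since $f$ is admissible, the $\lambda_i$ map to zero in $H^2(X_U, \sO_{X_U})$ for $U$ small. By the diagram
\eqref{diagram} for $X_U$, they come from line bundles $L_i$ on $X_U$. By the same diagram
$\gamma|_{X_U}-\sum r_i c_1(L_i)$ comes from $H^1(X_U, \sO_{X_U})$, so it is the class of one further line bundle.
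To make the coefficients linearly independent, express them in a basis of the subgroup of $\R$ that they generate.
\end{proof}

\subsection{The relative base-point free theorem}

\begin{theorem} \label{thmbpf}
Under Assumption \ref{assumption}, let $\omega$ be a K\"ahler class on $X$ such that $\alpha:=K_X+\omega$ is
non-negative on every curve contracted by $f$.

Then $f$ factors through a fibration $\varphi: X \to Y$ such that $-K_X$ is $\varphi$-ample and
$$
\alpha+f^* \eta = \varphi^* \omega_Y
$$
for some K\"ahler classes $\eta$ on $B$ and $\omega_Y$ on $Y$.
\end{theorem}

\begin{proof}
{\em Step 1. Local decomposition of $\alpha$.}
Fix $b \in B$ and a neighbourhood $U$ of $b$, which we shrink finitely many times without further mention.
Write $\omega|_{X_U}=\sum r_i c_1(L_i)$ as in Lemma \ref{lemlocal}, and set $L(s):=\sum s_i L_i$ for $s \in \R^n$.
Choose a cube $Q \subset \R^n$ with rational vertices that contains $r=(r_i)$ and is so small that the class of $L(s)$
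is K\"ahler on $X_U$ for all $s \in Q$. Then $L(s)$ is ample over $U$ at the vertices of $Q$, hence at all its rational
points. In particular $X_U \to U$ is projective.

Let $A$ be a relatively ample $\Q$-line bundle on $X_U$, so small that $L(s)-A$ is nef on $X_b$ for all $s \in Q$.
Let $C_j$ be the finitely many curves given by Theorem \ref{thmnakayama}(a). Then
$$
P := \{ s \in Q \mid K_X+L(s) \mbox{ is nef on } X_b \}
$$
is cut out of $Q$ by the inequalities $(K_X+L(s)) \cdot C_j \geq 0$. So $P$ is a rational polytope, and it contains $r$.
Writing $r$ as a convex combination of some vertices $v_k$ of $P$, we get
$$
\alpha|_{X_U} = \sum a_k \, c_1(M_k), \qquad M_k := K_X+L(v_k), \quad a_k>0.
$$

{\em Step 2. The local contraction.}
By Theorem \ref{thmnakayama}(b) a multiple of each $M_k$ defines a morphism $X_U \to \PP^{n_k}$. Let
$\varphi_U: X_U \to Y_U$ be the Stein factorisation of
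$$
X_U \to U \times \prod_k \PP^{n_k}.
$$
Then $M_k=\varphi_U^* N_k$, where $N_k$ is a positive rational multiple of the pull-back of $\sO_{\PP^{n_k}}(1)$ to $Y_U$.
Each $N_k$ is semipositive, and $\sum N_k$ is ample over $U$. Hence $\beta_U:=\sum a_k c_1(N_k)$ is a K\"ahler class on
$Y_U$, and
\begin{equation} \label{eqlocal}
\alpha|_{X_U}=\varphi_U^* \beta_U.
\end{equation}

{\em Step 3. Gluing.}
By \eqref{eqlocal}, a curve in any fibre of $X_U \to U$ is contracted by $\varphi_U$ if and only if it is $\alpha$-trivial.
The fibres of $\varphi_U$ are connected and projective. So two distinct points have the same image exactly when they are
joined by a chain of $\alpha$-trivial curves in a fibre of $f$. This equivalence relation does not depend on any choice,
and $Y_U$ is the topological quotient of $X_U$ by it, endowed with the direct image of $\sO_{X_U}$. Therefore the $Y_U$
glue, and we obtain fibrations $\varphi: X \to Y$ and $g: Y \to B$ with $f=g \circ \varphi$.

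By \eqref{eqlocal} the class $\alpha$ vanishes near each fibre of $\varphi$. There $-K_X$ has the K\"ahler class $\omega$,
so $-K_X$ is $\varphi$-ample. By Lemma \ref{lemdescent} we have $\alpha=\varphi^* \beta$ for some $\beta \in N^1(Y)$,
and $\beta|_{Y_U}=\beta_U$ because $\varphi_U^*$ is injective. By Lemma \ref{lempatch} the class
$\omega_Y:=\beta+g^* \eta$ is K\"ahler for a suitable K\"ahler class $\eta$ on $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thmcontraction}}

\begin{proof}
{\em Step 1. Choice of a K\"ahler class.}
Consider the set
$$
\Sigma := \left\{ \frac{[C]}{-K_X \cdot C} \ \Big| \ C \subset X \mbox{ a curve with } K_X \cdot C<0 \right\} \subset N_1(X).
$$
It is countable because $H_2(X, \Z)$ is. The K\"ahler cone is open, so it is not covered by countably many hyperplanes.
Hence there is a K\"ahler class $\omega$ that is injective as a function on $\Sigma$.

For $t \gg 0$ the class $K_X+t \omega$ is K\"ahler. So there is a smallest $t \geq 0$ such that $K_X+t\omega$ is
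non-negative on all curves contracted by $f$, and $t>0$ by hypothesis. After rescaling $\omega$ we have $t=1$.
Theorem \ref{thmbpf} gives a fibration $\varphi: X \to Y$ over $B$, with $-K_X$ relatively ample, and K\"ahler classes
$\eta$ and $\omega_Y$ such that
\begin{equation} \label{eqsupport}
K_X+\omega+f^* \eta=\varphi^* \omega_Y.
\end{equation}

{\em Step 2. The contracted curves span a ray.}
If $\varphi$ were an isomorphism, the class \eqref{eqsupport} would be K\"ahler. So would
$K_X+(1-\varepsilon) \omega+f^* \eta$ for small $\varepsilon>0$, contradicting the minimality of $t$.
Thus the projective fibration $\varphi$ contracts a curve.

Every contracted curve $C$ satisfies $-K_X \cdot C=\omega \cdot C>0$, so $\omega$ takes the value $1$ on the
corresponding element of $\Sigma$. By the choice of $\omega$, the classes of all these curves lie on a single
$K_X$-negative ray $R$. Conversely, a curve with class in $R$ is $\varphi^* \omega_Y$-trivial, hence contracted.

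{\em Step 3. Descent.}
Let $L$ be a line bundle defined near a fibre $X_y$ of $\varphi$ and numerically trivial on $X_y$. Then $L-K_X$ is
$\varphi$-ample near $X_y$, so by Theorem \ref{thmnakayama}(b) a power $L^m$ is globally generated near $X_y$.
The associated morphism is constant on $X_y$, so $L^m$ is trivial near $X_y$. If $L$ is defined on $X$ and $L \cdot R=0$,
then by compactness one $m$ works for all $y$. Thus $\varphi_* L^m$ is invertible with pull-back $L^m$, which proves (a).

Now let $\gamma \in R^\perp$. By Lemma \ref{lemlocal} we have $\gamma=\sum r_i c_1(L_i)$ near $X_y$, with the $r_i$
linearly independent over $\Q$. For a curve $C \subset X_y$ the relation $\sum r_i (L_i \cdot C)=0$ forces
$L_i \cdot C=0$ for all $i$. By the previous paragraph the classes $c_1(L_i)$ vanish near $X_y$, and so does $\gamma$.
Lemma \ref{lemdescent} gives $R^\perp \subset \varphi^* N^1(Y)$. The other inclusion is clear, so (b) holds.

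{\em Step 4. The ray is extremal in $\NAX$.}
The pull-back of a K\"ahler class on $Y$ is a limit of K\"ahler classes on $X$, so it is non-negative on $\NAX$.
Let $z \in \NAX$ satisfy $\varphi^* \omega_Y \cdot z=0$. For any $\beta \in N^1(Y)$ and small $\varepsilon>0$ the classes
$\omega_Y \pm \varepsilon \beta$ are K\"ahler, so $\varphi^* \beta \cdot z=0$. By (b) the class $z$ lies on the line
spanned by $R$, and $\omega \cdot z \geq 0$ gives $z \in R$. Hence $R=\NAX \cap (\varphi^* \omega_Y)^\perp$ is extremal.
\end{proof}

\section{Uniruled threefolds}

\subsection{Remarks on non-projective surfaces}

The next lemma is classical, cf. \cite{Fuj83}. The smoothing at the end of the proof is the usual one,
as in \cite[Prop.3.3]{DP04}.

\begin{lemma} \label{lemsurface}
Let $Z$ be a smooth minimal compact K\"ahler surface that is not projective. Then there is a fibration $h: Z \to B$ onto
a normal compact K\"ahler space of positive dimension that contracts every curve in $Z$.
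\end{lemma}

\begin{proof}
We use Kodaira's results on non-algebraic surfaces \cite[Ch.IV, VI]{BHPV04}. If the algebraic dimension $a(Z)$ is one,
the algebraic reduction is a holomorphic fibration $h$ onto a smooth curve. It contracts every curve: otherwise the sum
of that curve and many fibres would have positive square, and $Z$ would be projective.

If $a(Z)=0$, then $Z$ is a torus without curves or a K3 surface. In the first case take $B=Z$. In the second case every
effective divisor $D \neq 0$ has $h^0(D)=1$ and $h^2(D)=0$, so $D^2 \leq -2$ by Riemann--Roch. Splitting an arbitrary
divisor into its positive and negative parts, we see that the intersection form on divisors is negative definite.
So $Z$ contains only finitely many curves $E_i$, and they are $(-2)$-curves. They can be contracted to rational double
points by a bimeromorphic morphism $h: Z \to B$ \cite[Ch.III]{BHPV04}.

It remains to see that $B$ is K\"ahler. Let $\kappa$ be a K\"ahler form on $Z$, and let $D=\sum d_i E_i$ be the
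$\R$-divisor with $(\kappa+D) \cdot E_i=0$ for all $i$. Since $D \cdot E_i<0$ for all $i$, negative definiteness gives
$d_i>0$. Let $V$ be a small Stein neighbourhood of a singular point $b \in B$ such that $W:=h^{-1}(V)$ deformation
retracts onto $h^{-1}(b)$. The singularity is rational, so $H^1(W, \sO_W)=0$, and by \eqref{diagram} the class of
$\kappa+D$ vanishes in $N^1(W)$. Thus $\kappa+[D]=dd^c u$ as currents on $W$. The function $u$ is a smooth potential of
$\kappa$ on $V \setminus \{b\}$ and tends to $-\infty$ at $b$.

Take a smooth strictly plurisubharmonic function $\psi$ on $V$ and a neighbourhood $V' \Subset V$ of $b$. For $c \gg 0$
the regularised maximum of $u$ and $\psi-c$ equals $u$ near $\partial V'$ and $\psi-c$ near $b$. It is smooth and
strictly plurisubharmonic. Using it as the potential on $V'$, for each singular point, we obtain a K\"ahler form on $B$.
\end{proof}

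\subsection{Proof of Theorem \ref{thmfibration}}

\begin{proof}
We may take $Z$ smooth and minimal. It lies in Fujiki's class $\mathcal C$, so it is K\"ahler \cite[Prop.2]{Fuj83}.
Let $p: \hat X \to X$ be a projective bimeromorphic morphism from a K\"ahler manifold such that the MRC-fibration
becomes a fibration $q: \hat X \to Z$. Let $F \simeq \PP^1$ be a general fibre of $q$. Since $X$ is terminal,
$$
K_X \cdot p(F) \leq K_{\hat X} \cdot F=-2.
$$
Recall also that terminal singularities are rational.

{\em Case 1. The surface $Z$ is not projective.}
Let $h: Z \to B$ be given by Lemma \ref{lemsurface}. Then $h \circ q$ contracts every curve in $\hat X$. The fibres of $p$
are connected and projective, so $h \circ q$ is constant on them. As $X$ is normal, there is a fibration $f: X \to B$ with
$$
f \circ p=h \circ q.
$$
It contracts the $K_X$-negative curve $p(F)$. We show that it is admissible.

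Let $\sigma$ be a holomorphic $2$-form on $\hat X$. Over the open set $Z_0 \subset Z$ where $q$ is a $\PP^1$-bundle we
have $\sigma=q^* \tau$ for a holomorphic $2$-form $\tau$ on $Z_0$. Let $\hat \omega$ be a K\"ahler form on $\hat X$ with
$\int_F \hat \omega=1$. The current $q_*(\sigma \wedge \hat \omega)$ is closed and of type $(2,0)$, so it is a holomorphic
form on $Z$, and it extends $\tau$. Thus every holomorphic $2$-form on $\hat X$ comes from $Z$. By Hodge symmetry
$q^*: H^2(Z, \sO_Z) \to H^2(\hat X, \sO_{\hat X})$ is surjective.

Given $\xi \in H^2(X, \sO_X)$ and $b \in B$, write $p^* \xi=q^* \zeta$. The fibres of $h$ have dimension at most one, so
$R^2 h_* \sO_Z=0$. Hence $\zeta$ vanishes on $h^{-1}(U)$ for some neighbourhood $U$ of $b$, and $p^* \xi$ vanishes on
$p^{-1}(X_U)$. Since $X$ has rational singularities, $\xi$ vanishes on $X_U$.

{\em Case 2. The surface $Z$ is projective.}
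The space $\PP(q_* \sO_{\hat X}(-K_{\hat X}))$ is projective by GAGA. The natural meromorphic map from $\hat X$ to this
space embeds the general fibre of $q$ as a conic, so it is bimeromorphic onto its image. Thus $X$ is Moishezon.
A K\"ahler Moishezon space with rational singularities is projective \cite[Thm.1.6]{Nam02}.

Since $K_X$ is not nef, the cone and contraction theorem for projective varieties \cite[Thm.3.7]{KM98} gives a fibration
$f: X \to B$ onto a projective variety such that $f$ contracts a curve and $-K_X$ is $f$-ample. By relative
Kawamata--Viehweg vanishing we have $R^2 f_* \sO_X=0$, so $f$ is admissible.
\end{proof}

\begin{remark}
If $a(Z)=1$, then $B$ is a curve while $X$ is not projective, so $f$ is never a projective morphism.
This is why Theorem \ref{thmbpf} has to be proved by gluing.
\end{remark}

\subsection{Running the MMP}

In the next two lemmas $X$ is a threefold as in Theorem \ref{thmMFS}, and $\varphi: X \to Y$ is the contraction of a ray
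$R$ given by Theorems \ref{thmfibration} and \ref{thmcontraction}. The first is proved as in the projective case
\cite[Prop.3.36, 3.37]{KM98}.

\begin{lemma} \label{lemstep}
Suppose that $\varphi$ is bimeromorphic. Set $X^+:=Y$ if $\varphi$ contracts a divisor, and let $X^+$ be the flip otherwise.
Then $X^+$ again satisfies the hypotheses of Theorem \ref{thmMFS}.
\end{lemma}

\begin{proof}
The condition on the MRC-fibration is a bimeromorphic invariant. The space $Y$ is K\"ahler, and so is the flip, by
Lemma \ref{lempatch} applied to the class $K_{X^+}$.

If $\varphi$ contracts a prime divisor $E$, then $E \cdot R<0$ by the negativity lemma \cite[Lemma 3.39]{KM98}.
So $E$ contains every contracted curve and is the whole exceptional locus. Set $G:=E$ in this case, and $G:=K_X$ otherwise.
Let $D^+$ be a Weil divisor on $X^+$ and $D$ its strict transform on $X$, or let $D^+=K_{X^+}$ and $D=K_X$.
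Choose $a \in \Q$ with $(D+aG) \cdot R=0$. By Theorem \ref{thmcontraction}(a) we have $m(D+aG) \sim \varphi^* L$ for some
$m>0$ and a line bundle $L$ on $Y$. Comparing reflexive sheaves outside a set of codimension two, we obtain
$$
mD^+ \sim L, \qquad \mbox{respectively} \qquad m(D^+ + aK_{X^+}) \sim (\varphi^+)^* L.
$$
In both cases $D^+$ is $\Q$-Cartier, so $X^+$ is $\Q$-factorial.

The flip is terminal by Theorem \ref{thmflips}(b). In the divisorial case we have $K_X \sim_\Q \varphi^* K_Y+eE$, and
intersecting with $R$ gives $e>0$. So $Y$ is terminal.
\end{proof}

The second lemma rests on the fact that a normal surface germ which is a finite image of a smooth one is klt,
cf. \cite{Bri68}.

\begin{lemma} \label{lembase}
Suppose that $\dim Y<3$. Then $Y$ is a $\Q$-factorial surface with klt singularities.
\end{lemma}

\begin{proof}
A general fibre of $\varphi$ is a Fano variety with terminal singularities, so it is rationally connected \cite{Zha06}.
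The MRC-fibration contracts all rational curves through a very general point. Hence the general fibre is a curve, and
$\dim Y=2$.

Suppose that a fibre $X_y$ contains a prime divisor $D$. Then $D$ misses the general fibre, so $D \cdot R=0$ and
$\sO_X(mD) \simeq \varphi^* L$ by Theorem \ref{thmcontraction}(a). The section defining $mD$ descends to a section of $L$
whose zero set is $\{y\}$. This is impossible on a surface, so all fibres have dimension one.

Fix $y \in Y$. A terminal threefold has isolated singularities, so $X_y$ contains a smooth point $x$ of $X$.
Choose a germ of a smooth surface $H$ through $x$ with $H \cap X_y=\{x\}$. Then $\varphi$ induces a finite surjective map
of germs $\pi: (H,x) \to (Y,y)$, say of degree $d$. If $\Delta$ is a Weil divisor on $(Y,y)$, then $\pi^* \Delta$ is the
divisor of a meromorphic function, and $d \Delta$ is the divisor of its norm. This applies in particular to a local
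canonical divisor. As $Y$ has finitely many singular points, it is $\Q$-factorial.

Finally $\pi^* K_Y=K_H-T$, where $T \geq 0$ is the ramification divisor. Since $H$ is smooth, all discrepancies of
$(H,-T)$ are greater than $-1$. This property descends along finite surjective maps \cite[Prop.5.20]{KM98}, so $Y$ is
klt at $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMFS}]
Theorems \ref{thmfibration} and \ref{thmcontraction} give the contraction $\varphi: X \to Y$ of a $K_X$-negative extremal
ray of $\NAX$. If $\varphi$ is bimeromorphic, we replace $X$ by the threefold $X^+$ of Lemma \ref{lemstep} and repeat.

To see that this process stops, let $\delta(X)$ be the dimension of the subspace of $H_4(X, \R)$ spanned by the classes of
prime divisors. Removing finitely many curves does not change Borel--Moore homology in degree four, so a flip preserves
$\delta$. A divisorial contraction maps this subspace onto the corresponding one for $Y$. It kills the class of the
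exceptional divisor, which is non-zero because $X$ is K\"ahler, so $\delta$ drops. Hence only finitely many divisorial
contractions occur, and by Theorem \ref{thmflips}(b) only finitely many flips.

We thus reach a threefold $X'$ whose contraction $\varphi: X' \to S$ satisfies $\dim S<3$. By
Theorem \ref{thmcontraction} the space $S$ is normal, compact and K\"ahler, $-K_{X'}$ is $\varphi$-ample, and
$\rho(X'/S)=1$. By Lemma \ref{lembase}, $S$ is a $\Q$-factorial klt surface.
\end{proof}

\end{document}
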